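\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{cond}[theo]{Condition}
\renewcommand{\labelenumi}{\alph{enumi})}
\newcommand{\ND}{({\bf N},{\bf D})}
\newcommand{\Z}{\mathbb{Z}_+}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}

\title{Directed Random Graphs with Given Degree Distributions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Olvera-Cravioto showed how to build a simple directed random graph whose in- and out-degree distributions approach two given distributions $F$ and $G$. We give a short, self-contained proof of their result under the original hypotheses. Its central part is the joint Poisson limit for the self-loops and multiple edges of the directed configuration model. We obtain this limit by differentiating a generating function once. Up to a vanishing error, the derivative is a combination of the generating functions of slightly smaller configuration models, and an induction identifies the limit. The argument needs neither factorial moments nor a coupling of pairings. We also derive graphicality from a single edge switch, without a graphicality criterion, and treat the erased model by a union bound.
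\end{abstract}

\section{Introduction}

Models of directed networks such as the World Wide Web are often required to reproduce an observed in-degree distribution $F$ and out-degree distribution $G$. Chen and Olvera-Cravioto \cite{CO}, extending the undirected construction of \cite{BDM}, achieve this by sampling the degrees independently, making a small correction so that the two totals agree, and pairing stubs at random. Their main result has three parts. First, the corrected degrees are graphical with high probability. Second, when the variances are finite, the numbers of self-loops and multiple edges are asymptotically independent and Poisson, so that repeating the pairing soon produces a simple graph with the desired limiting degree distributions. Third, with no assumption on the variances, erasing the offending edges also produces such a graph. In this paper we give simpler proofs of all three parts, and of the supporting results on the degree sequence.

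The Poisson limit is the most demanding part, and there are two established routes to it. The method of moments goes back, in this setting, to Bollob\'as \cite{Bol}, and is used in \cite{CO,Hof,Jan1,Jan2}. It sums over arbitrarily long lists of self-loops and double edges, and one has to show that the lists whose members compete for a stub or share an edge are negligible. Angel, van der Hofstad and Holmgren \cite{AHH}, whose work is the closest to ours, use the Stein--Chen method for both undirected and directed graphs. They couple the pairing with a version conditioned on a given self-loop or double edge, estimate case by case how the others are affected, and apply a Poisson approximation theorem from \cite{BHJ}. A separate thinning argument gives independence. These methods yield information that we do not seek, namely rates of convergence in \cite{AHH} and results for degrees of order $\sqrt n$ in \cite{Jan1,Jan2}.

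Our proof also starts by conditioning on one self-loop or double edge, but it never couples the conditioned pairing with the original one. What remains after the conditioning is itself a configuration model, and it satisfies the hypotheses of the theorem with the same limits. Hence any estimate already proved for \emph{all} admissible degree sequences applies to it. For a suitable generating function $\varphi(t)$ with intended limit $e^{-\lambda t}$, this observation and one integration turn an error bound $(\lambda t)^r/r!$ into the bound $(\lambda t)^{r+1}/(r+1)!$. The case $r=0$ is trivial. The only combinatorial inputs are a first moment and the fact that a given double edge is unlikely to have a third parallel edge.

Several ingredients are borrowed. Conditioning on one summand is the size-bias identity that underlies \cite{BHJ,AHH}, and conditioning on specified pairs of stubs within an induction appears, together with a coupling, in \cite{Jan1}. Approximate differential equations for transforms are familiar from Tikhomirov's work on normal approximation \cite{Tik}. Recursions between neighboring degree sequences are solved by contraction in the enumeration method of Liebenau and Wormald \cite{LW}, and our induction is the usual iteration behind Gronwall's inequality. We have not found this combination used for the Poisson limit. As for graphicality, the arguments in \cite{AL,BR,CO} verify a criterion of Erd\H{o}s--Gallai type. We use instead the edge switch of Petersen \cite{Pet}, which is a standard way of removing self-loops and multiple edges \cite{McK,Jan3,Sjo}. The description of the edges ineligible for a switch is also standard; see, e.g., \cite[Section 2]{LW}. For the erased model we follow \cite{BDM,CO} in showing that a typical node loses no stubs, but we condition on the degrees first.

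Section \ref{S.Deg} describes the algorithm of \cite{CO} and states the properties of its output. Section \ref{S.CM} states the results on the configuration model, with the Poisson limit and the repeated model in Subsection \ref{SS.Rep} and the erased model in Subsection \ref{SS.Er}. All proofs are in Section \ref{S.Proofs}. Numbered references to \cite{CO} are to the arXiv version of July 2012. They identify the statements being reproved, and no result of \cite{CO} is used.

\section{Graphs and degree sequences}\label{S.Deg}

We write $\Z=\{0,1,2,\dots\}$, and use $\Rightarrow$ and $\toP$ for convergence in distribution and in probability. Unspecified limits are as $n\to\infty$.

\begin{defn}
A \emph{bi-degree-sequence} on the nodes $1,\dots,n$ is a pair $x=({\bf m},{\bf d})$ of vectors in $\Z^n$ with a common sum $l$. Its largest entry is denoted by $\|x\|$. A \emph{realization} of $x$ is a directed multigraph in which node $k$ has in-degree $m_k$ and out-degree $d_k$, a self-loop contributing one to each. A realization is \emph{simple} if it has no self-loop and no two edges with the same tail and the same head. We call $x$ \emph{graphical} if it has a simple realization.
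\end{defn}

Most of our arguments concern a deterministic sequence $\{x_n\}$, where $x_n$ has $n$ nodes and sum $l_n$. We suppress the dependence of $m_k$ and $d_k$ on $n$. The following is Condition 3.4 of \cite{CO}, with its last two parts merged.

\begin{cond}\label{C}
Let $(N^{[n]},D^{[n]})$ be the in- and out-degree in $x_n$ of a uniformly chosen node. There is a random vector $(\gamma,\xi)$ in $\Z^2$, with $E[\gamma]=E[\xi]=\mu\in(0,\infty)$, such that:
\begin{enumerate}
\item $(N^{[n]},D^{[n]})\Rightarrow(\gamma,\xi)$;
\item $l_n/n\to\mu$;
\item the expectations of $N^{[n]}D^{[n]}$, $(N^{[n]})^2$ and $(D^{[n]})^2$ converge to those of $\gamma\xi$, $\gamma^2$ and $\xi^2$, which are finite.
\end{enumerate}
\end{cond}

\subsection{The algorithm}

Let $F=\{f_k\}$ and $G=\{g_k\}$ be distributions on $\Z$ with the same mean $\mu>0$. As in \cite{CO}, assume that
\begin{equation}\label{eq:tails}
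\sum_{k>t}f_k\le t^{-\alpha}L_F(t),\qquad \sum_{k>t}g_k\le t^{-\beta}L_G(t),\qquad t>0,
\end{equation}
for some $\alpha,\beta>1$ and slowly varying $L_F,L_G$. We need only the consequence that both distributions have finite moments of every order $p<\min\{\alpha,\beta\}$. Fix $s$ with
$$\max\{1/\alpha,1/\beta,1/2\}<s<1;$$
in the notation of \cite{CO}, $s=1-\kappa+\delta_0$. Their algorithm is as follows.

\begin{enumerate}
\renewcommand{\labelenumi}{\arabic{enumi}.}
\item Draw $\gamma_1,\dots,\gamma_n$ from $F$ and $\xi_1,\dots,\xi_n$ from $G$, all independently, and put $\Delta_n=\sum_{k=1}^n(\gamma_k-\xi_k)$.
\item If $|\Delta_n|>n^s$, start again.
\item Choose a uniformly random set $A_n$ of $|\Delta_n|$ nodes, and output the bi-degree-sequence $\ND$ given by
$$N_k=\gamma_k+1(k\in A_n,\ \Delta_n<0),\qquad D_k=\xi_k+1(k\in A_n,\ \Delta_n>0).$$
\end{enumerate}

In all statements about $\ND$, the variables $\gamma$ and $\xi$ are independent with distributions $F$ and $G$.

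\subsection{Asymptotic behavior of the degree sequence}

For large $n$ the algorithm terminates, and a restart is rarely needed \cite[Lemma 2.7]{CO}.

\begin{lemma}\label{L.Accept}
The event $\mathcal D_n$ that the first sample passes Step 2 satisfies $P(\mathcal D_n)\to1$.
\end{lemma}

The next result allows us to treat the degrees as deterministic.

\begin{prop}\label{P.Reg}
The outputs $\ND$ can be constructed on one probability space, together with bi-degree-sequences $\tilde x_n$, so that $P(\ND=\tilde x_n)\to1$ and the following holds almost surely. The sequence $\{\tilde x_n\}$ satisfies parts (a) and (b) of Condition \ref{C} and the first limit in (c). If $F$ and $G$ have finite variance, it satisfies all of (c).
\end{prop}

It follows that for any real function $\psi$ of a bi-degree-sequence and any constant $c$,
\begin{equation}\label{eq:transfer}
\psi(\tilde x_n)\to c\ \text{ a.s.}\qquad\text{implies}\qquad \psi\ND\toP c .
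\end{equation}
Taking $\psi$ to be an empirical frequency or moment recovers Proposition 2.11 of \cite{CO}. In particular, since $\Z^2$ is discrete,
\begin{equation}\label{eq:emp}
\frac1n\sum_{k=1}^n1\big((N_k,D_k)\in Q\big)\toP P\big((\gamma,\xi)\in Q\big)\qquad\text{for every }Q\subseteq\Z^2 .
\end{equation}
The remaining two results of this section give Theorems 2.9 and 2.10 of \cite{CO}.

\begin{theo}\label{T.Graphical}
If $\{x_n\}$ satisfies parts (a) and (b) of Condition \ref{C}, then $x_n$ is graphical for all large $n$. Consequently, $P(\ND\text{ is graphical})\to1$.
\end{theo}

\begin{theo}\label{T.Weak}
Fix $q,r\ge1$. For distinct nodes $i_1,\dots,i_q$ and distinct nodes $j_1,\dots,j_r$, the law of $(N_{i_1},\dots,N_{i_q},D_{j_1},\dots,D_{j_r})$ converges to the product of $q$ copies of $F$ and $r$ copies of $G$.
\end{theo}

\begin{rem}
Assumption \eqref{eq:tails} enters only through Lemma \ref{L.Accept}. If the threshold $n^s$ in Step 2 is replaced by $n$, that lemma follows from the law of large numbers, and all our results hold with \eqref{eq:tails} replaced by $\mu<\infty$.
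\end{rem}

\section{The configuration model}\label{S.CM}

Given a bi-degree-sequence $x$, attach $m_k$ inbound and $d_k$ outbound stubs to node $k$. A \emph{pairing} is a bijection from the outbound stubs to the inbound stubs, and each of its $l$ pairs is read as a directed edge. The \emph{directed configuration model} is the realization of $x$ defined by a uniformly random pairing. Its use for sampling rests on the following classical fact \cite[Proposition 3.3]{CO}.

\begin{prop}\label{P.Unif}
If $x$ is graphical, then the directed configuration model conditioned on being simple is uniform over the simple realizations of $x$.
\end{prop}

There are two ways to arrive at a simple graph, by repeating and by erasing. In either case, for $Q\subseteq\Z^2$, we let $H_n(Q)$ be the fraction of nodes whose pair of in- and out-degree in the final graph belongs to $Q$.

\subsection{Repeated directed configuration model}\label{SS.Rep}

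Let $X_{ij}$ be the number of edges from $i$ to $j$. The numbers of self-loops and of multiple edges are
$$S=\sum_iX_{ii}\qquad\text{and}\qquad M=\sum_{i\ne j}(X_{ij}-1)^+ ,$$
and the graph is simple exactly when $S=M=0$. We write $S_n,M_n$ when the degrees are $x_n$. The central result is the following \cite[Proposition 3.5 and Theorem 3.6]{CO}. Here $\gamma$ and $\xi$ need not be independent.

\begin{theo}\label{T.Poisson}
Suppose that $\{x_n\}$ satisfies Condition \ref{C}. Then $(S_n,M_n)$ converges in distribution to a pair of independent Poisson variables with means
$$\lambda_1=\frac{E[\gamma\xi]}{\mu}\qquad\text{and}\qquad\lambda_2=\frac{E[\gamma(\gamma-1)]\,E[\xi(\xi-1)]}{2\mu^2}.$$
In particular, the probability that the graph is simple tends to $e^{-\lambda_1-\lambda_2}>0$.
\end{theo}

The repeated model draws $\ND$ and a pairing, and redraws both until the graph is simple. Alternatively, one may redraw $\ND$ until it is graphical and from then on redraw only the pairing. The next statement covers both versions.

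\begin{prop}\label{P.Rep}
Suppose that $F$ and $G$ have finite variance. Then a single draw of $\ND$ and a pairing gives a simple graph with probability tending to $e^{-\lambda_1-\lambda_2}$, where now $\lambda_1=\mu$. In the repeated model, for every $Q\subseteq\Z^2$,
$$H_n(Q)\to P\big((\gamma,\xi)\in Q\big)\qquad\text{in probability and in mean.}$$
\end{prop}

With $Q=\{(i,j)\}$, this shows that a uniformly chosen node has degrees $(i,j)$ with probability tending to $f_ig_j$. With $Q=\{k\}\times\Z$ and $Q=\Z\times\{k\}$, it shows that the empirical in- and out-degree frequencies converge in probability to $f_k$ and $g_k$. These are the two assertions of \cite[Proposition 3.7]{CO}.

\subsection{Erased directed configuration model}\label{SS.Er}

The erased model draws $\ND$ and one pairing, deletes the self-loops, and keeps one edge from each family of parallel edges. No variance assumption is needed. With the same choices of $Q$, the following gives \cite[Proposition 3.9]{CO}.

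\begin{prop}\label{P.Er}
In the erased model, for every $Q\subseteq\Z^2$,
$$H_n(Q)\to P\big((\gamma,\xi)\in Q\big)\qquad\text{in probability and in mean.}$$
\end{prop}

\section{Proofs}\label{S.Proofs}

Besides elementary probability we use the strong law of large numbers (SLLN) and the continuity theorem for generating functions. The latter says that random vectors in $\Z^2$ converge in distribution to a given one if their probability generating functions converge to its generating function at every point of $[0,1]^2$.

\subsection{Degree sequences}

We start with a standard form of uniform integrability: a small set of nodes carries a small part of the total.

\begin{lemma}\label{L.Small}
Let $a_{n1},\dots,a_{nn}\ge0$. Suppose that their empirical distribution converges weakly to the law of $Y$, and that their average converges to $E[Y]<\infty$. Then $\sum_{k\in C_n}a_{nk}=o(n)$ for any sets $C_n$ with $|C_n|=o(n)$.
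\end{lemma}

\begin{proof}
For every $K>0$,
$$\frac1n\sum_{k\in C_n}a_{nk}\le\frac{K|C_n|}{n}+\frac1n\sum_{k=1}^n\big(a_{nk}-\min\{a_{nk},K\}\big)\to E[Y]-E[\min\{Y,K\}].$$
Now let $K\to\infty$.
\end{proof}

Applying the lemma to single nodes, with $a_{nk}=m_k+d_k$ and then $a_{nk}=m_k^2+d_k^2$, gives
\begin{equation}\label{eq:max}
\|x_n\|=o(n)\ \text{ under Condition \ref{C}(a),(b)},\qquad \|x_n\|^2=o(n)\ \text{ if (c) also holds.}
\end{equation}

\begin{proof}[Proof of Lemma \ref{L.Accept}]
This is a weak form of the Marcinkiewicz--Zygmund law \cite{MZ}, and the usual truncation proves it. Choose $p$ with $1<1/s<p<\min\{\alpha,\beta,2\}$, and put $b=n^s$. Split $Z_k=\gamma_k-\xi_k$ as $U_k+V_k$, where $U_k=Z_k1(|Z_k|\le b)$. Since $E[Z_k]=0$,
$$\Delta_n=\sum_k(U_k-E[U_k])+\sum_k(V_k-E[V_k]).$$
Chebyshev's inequality for the first sum and Markov's inequality for the second, each at level $b/2$, give
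\[
P(|\Delta_n|>b)\le4n\,E\left[\frac{U_1^2}{b^2}+\frac{|V_1|}{b}\right]\le 4n\,\frac{E[|Z_1|^p]}{b^p}=O(n^{1-sp})\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.Reg}]
For every $n$, take as the first sample the first $n$ terms of one infinite i.i.d.\ sequence $\{(\gamma_k,\xi_k)\}$. On $\mathcal D_n$ let $\tilde x_n=\ND$. Off $\mathcal D_n$, obtain $\tilde x_n$ by applying Step 3 to the rejected first sample, or set all degrees to zero if $|\Delta_n|>n$. Lemma \ref{L.Accept} gives $P(\ND=\tilde x_n)\to1$.

By the SLLN, $\Delta_n=o(n)$ a.s. So for large $n$, $\tilde x_n$ arises from the first sample by adding one to one coordinate at $o(n)$ nodes. Let $h(i,j)$ be the indicator of a point of $\Z^2$, or one of $i$, $j$, $ij$, $i^2$, $j^2$. An addition at node $k$ changes $h(\gamma_k,\xi_k)$ by at most $1+2\gamma_k+2\xi_k$. By the SLLN, Lemma \ref{L.Small} applies a.s.\ to these bounds, so the total change is $o(n)$. The average of $h$ over $\tilde x_n$ therefore converges a.s.\ to $E[h(\gamma,\xi)]$ whenever this is finite. Note that $E[\gamma\xi]=\mu^2$ is always finite.
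\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Graphical}]
Suppose that $x_n$ is not graphical. Call an ordered pair $(i,j)$ \emph{occupied} if $i\ne j$ and there is an edge $i\to j$. Realizations exist, since any pairing gives one, and we choose one with the most occupied pairs. It is not simple, so it has an edge $a\to b$ that is a self-loop or has a parallel copy. Let
$$A=\{b\}\cup\{i:\text{there is an edge }i\to b\},\qquad B=\{a\}\cup\{j:\text{there is an edge }a\to j\}.$$

Suppose that some edge $i\to j$ has $i\notin A$ and $j\notin B$. Then $i\neq a$, because $a\in A$. Replace $a\to b$ and $i\to j$ by $a\to j$ and $i\to b$. This preserves all degrees, vacates at most the one pair $(i,j)$, and occupies the two new pairs $(a,j)$ and $(i,b)$, contradicting maximality.

Thus every edge starts in $A$ or ends in $B$, and
$$l_n\le\sum_{k\in A\cup B}(m_k+d_k).$$
By \eqref{eq:max}, $|A\cup B|\le2\|x_n\|+2=o(n)$. If infinitely many $x_n$ were not graphical, Lemma \ref{L.Small} would give $l_n=o(n)$ along those $n$, contrary to $l_n/n\to\mu>0$. The second assertion follows from Proposition \ref{P.Reg} and \eqref{eq:transfer}, with $\psi$ the indicator of being graphical.
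\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Weak}]
The corresponding entries of the first sample have exactly the stated product law. They agree with the output unless $\mathcal D_n$ fails or $A_n$ contains one of the nodes involved. This has probability at most $P(\mathcal D_n^c)+(q+r)E[\min\{|\Delta_n|/n,1\}]$, with $\Delta_n$ computed from the first sample. The bound tends to zero by Lemma \ref{L.Accept}, the SLLN and bounded convergence.
\end{proof}

\subsection{Configuration model}

\begin{proof}[Proof of Proposition \ref{P.Unif}]
Every simple realization comes from exactly $\prod_km_k!\,d_k!$ pairings, one for each way of assigning the stubs of every node to its edges.
\end{proof}

We turn to Theorem \ref{T.Poisson}. Fix $u,v\in[0,1]$. For the configuration model with degrees $x$, define the polynomial
$$\varphi_x(t)=E\left[(1-ut)^S(1-vt)^M\right],\qquad 0\le t\le1,$$
where $0^0=1$. It takes values in $[0,1]$, and $\varphi_x(0)=1$.

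A \emph{defect} $w$ of $x$ is a possible self-loop or double edge, specified by its stubs. More precisely, it is one of the following.
\begin{itemize}
\item A \emph{loop}: an outbound and an inbound stub of the same node. It has weight $c_w=u/l$.
\item A \emph{double edge}: for some nodes $i\ne j$, an unordered set of two disjoint pairs, each joining an outbound stub of $i$ to an inbound stub of $j$. It has weight $c_w=v/(l(l-1))$.
\end{itemize}
A defect \emph{occurs} if the pairing contains it, so $c_w$ is $u$ or $v$ times the probability that $w$ occurs. Let $x-w$ be the bi-degree-sequence left after deleting the stubs of $w$. Given that $w$ occurs, the other pairs form a uniform pairing for $x-w$. This yields the one estimate that we need.

\begin{lemma}\label{L.Der}
If $l\ge3$, then for all $t\in[0,1]$,
$$\left|\varphi_x'(t)+\sum_wc_w\,\varphi_{x-w}(t)\right|\le\frac{\|x\|^2}{l-2}\sum_wc_w ,$$
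where the sums run over the defects of $x$.
\end{lemma}

\begin{proof}
Put $y=1-ut$ and $z=1-vt$. Then
$$-\varphi_x'(t)=u\,E\left[Sy^{S-1}z^M\right]+v\,E\left[My^Sz^{M-1}\right],$$
where a term with the factor $S=0$ or $M=0$ is read as zero. For a double edge $w$ from $i$ to $j$, write $X_w=X_{ij}$. Since $k\geq 1$ parallel edges contain $\binom k2$ double edges, and $\binom k2\cdot\frac2k=k-1$, we have
$$S=\sum_{\text{loops }w}1(w\text{ occurs}),\qquad M=\sum_{\text{double edges }w}\frac2{X_w}\,1(w\text{ occurs}).$$
Substituting these for the leading factors gives
$$-\varphi_x'(t)=\sum_{\text{loops }w}c_w\,E\left[y^{S-1}z^M\,\middle|\,w\text{ occurs}\right]+\sum_{\text{double edges }w}c_w\,E\left[\frac2{X_w}\,y^Sz^{M-1}\,\middle|\,w\text{ occurs}\right].$$

Condition on the occurrence of $w$, and let $S',M'$ be the counts for the remaining pairs, so that $y^{S'}z^{M'}$ has conditional mean $\varphi_{x-w}(t)$. If $w$ is a loop, then $(S',M')=(S-1,M)$, and the integrand above equals $y^{S'}z^{M'}$. If $w$ is a double edge and $X_w=2$, then $(S',M')=(S,M-1)$, and again the integrand equals $y^{S'}z^{M'}$. If $X_w>2$, both quantities still lie in $[0,1]$. This last case requires another edge from $i$ to $j$, so its conditional probability is at most $(d_i-2)(m_j-2)/(l-2)\le\|x\|^2/(l-2)$.
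\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Poisson}]
Fix the law of $(\gamma,\xi)$, and call $\{x_n\}$ \emph{admissible} if it satisfies Condition \ref{C} with this limit. Put $\lambda=u\lambda_1+v\lambda_2$. By \eqref{eq:max}, an admissible sequence has $\|x_n\|^2=o(n)$. This has two consequences.

First, the total weight of the defects of $x_n$ satisfies
\begin{equation}\label{eq:weight}
\sum_wc_w=\frac u{l_n}\sum_im_id_i+\frac{v}{2l_n(l_n-1)}\sum_{i\ne j}d_i(d_i-1)\,m_j(m_j-1)\to\lambda ,
\end{equation}
because the omitted terms $i=j$ add up to at most $\|x_n\|^2\sum_im_id_i=o(n^2)$.

Second, deleting at most one defect from each $x_n$ leaves an admissible sequence. Indeed, the deletion affects at most two nodes, changes $l_n$ by at most $2$, and changes each of $\sum_i m_id_i$, $\sum_i m_i^2$ and $\sum_i d_i^2$ by at most $4\|x_n\|=o(n)$.

For $r\geq 0$ define
$$\varepsilon_r(x)=\max_{0\le t\le1}\left(\left|\varphi_x(t)-e^{-\lambda t}\right|-\frac{(\lambda t)^r}{r!}\right)^+ .$$
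We show by induction on $r$ that
\begin{equation}\label{eq:claim}
\varepsilon_r(x_n)\to0\qquad\text{for every admissible sequence }\{x_n\}.
\end{equation}
For $r=0$ this holds because $\varphi_x(t)$ and $e^{-\lambda t}$ lie in $[0,1]$. Assume it for $r$, and let $\{x_n\}$ be admissible. Delete from each $x_n$ a defect $w$ that maximizes $\varepsilon_r(x_n-w)$, deleting nothing if there are no defects. The resulting sequence is admissible, so the induction hypothesis gives
$$\left|\varphi_{x_n-w}(t)-e^{-\lambda t}\right|\le\frac{(\lambda t)^r}{r!}+o(1),$$
uniformly in $t$ and in the defect $w$ of $x_n$. By Lemma \ref{L.Der} and \eqref{eq:weight}, uniformly in $t$,
$$\left|\varphi_{x_n}'(t)+\lambda e^{-\lambda t}\right|\le\sum_wc_w\left|\varphi_{x_n-w}(t)-e^{-\lambda t}\right|+o(1)\le\lambda\,\frac{(\lambda t)^r}{r!}+o(1).$$
The function inside the absolute value on the left is the derivative of $\varphi_{x_n}(t)-e^{-\lambda t}$, which vanishes at $0$. Integrating from $0$ to $t$ proves \eqref{eq:claim} for $r+1$.

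At $t=1$, \eqref{eq:claim} gives $\limsup_n|\varphi_{x_n}(1)-e^{-\lambda}|\le\lambda^r/r!$ for every $r$. Letting $r\to\infty$, we obtain
$$E\left[(1-u)^{S_n}(1-v)^{M_n}\right]\to e^{-u\lambda_1}e^{-v\lambda_2}\qquad\text{for all }u,v\in[0,1].$$
The right side is the generating function, at $(1-u,1-v)$, of two independent Poisson variables with means $\lambda_1$ and $\lambda_2$, so the continuity theorem applies. The case $u=v=1$ is the limit of the probability of a simple graph.
\end{proof}

\begin{rem}
We have counted repeated self-loops only in $S_n$. Counting them in $M_n$ as well would not change the limit. The probability that some node has two self-loops is at most $\sum_im_i^2d_i^2/(l_n(l_n-1))$, which tends to zero by the estimate following \eqref{eq:weight}.
\end{rem}

\begin{proof}[Proof of Proposition \ref{P.Rep}]
Let $\psi(x)$ be the probability that the configuration model with degrees $x$ is simple. By Proposition \ref{P.Reg}, Theorem \ref{T.Poisson} and \eqref{eq:transfer}, $\psi\ND\toP e^{-\lambda_1-\lambda_2}$. Bounded convergence gives the first assertion.

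The final degrees have the law of $\ND$ conditioned on the graph being simple or, in the second version, on $\ND$ being graphical. For large $n$ both events have probability bounded away from zero, so \eqref{eq:emp} survives the conditioning. Convergence in mean follows because $0\le H_n(Q)\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.Er}]
First let $\{x_n\}$ satisfy Condition \ref{C}(a),(b), with $n$ large enough that $l_n\ge2$. Erasing changes the degrees of node $k$ only if two of its stubs form a self-loop or belong to parallel edges. Two given stubs of opposite directions are paired together with probability $1/l_n$. Two given stubs of the same direction lead to a common node with probability at most $(\|x_n\|-1)/(l_n-1)$, as we see by revealing the partner of the first. Both bounds are at most $\|x_n\|/l_n$, so node $k$ is changed with probability at most $(m_k+d_k)^2\|x_n\|/l_n$.

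Hence the expected fraction $\psi(x_n)$ of changed nodes satisfies, for every $K$,
$$\psi(x_n)\le K^2\,\frac{\|x_n\|}{l_n}+P\big(N^{[n]}+D^{[n]}>K\big)\to P(\gamma+\xi>K),$$
where we used \eqref{eq:max}. Letting $K\to\infty$ shows that $\psi(x_n)\to0$. By Proposition \ref{P.Reg}, \eqref{eq:transfer} and bounded convergence, $E[\psi\ND]\to0$. Finally, $H_n(Q)$ differs from the left side of \eqref{eq:emp} by at most the fraction of changed nodes. It therefore has the same limit in probability and, being bounded, in mean.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHH} O.~Angel, R.~van der Hofstad and C.~Holmgren. Limit laws for self-loops and multiple edges in the configuration model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55:1509--1530, 2019.

\bibitem{AL} R.~Arratia and T.~M. Liggett. How likely is an i.i.d.\ degree sequence to be graphical? \emph{Ann. Appl. Probab.}, 15:652--670, 2005.

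\bibitem{BHJ} A.~D. Barbour, L.~Holst and S.~Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem{Bol} B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.}, 1:311--316, 1980.

\bibitem{BDM} T.~Britton, M.~Deijfen and A.~Martin-L\"of. Generating simple random graphs with prescribed degree distribution. \emph{J. Stat. Phys.}, 124:1377--1397, 2006.

\bibitem{BR} D.~Burstein and J.~Rubin. Sufficient conditions for graphicality of bidegree sequences. arXiv:1511.02411, 2015.

\bibitem{CO} N.~Chen and M.~Olvera-Cravioto. Directed random graphs with given degree distributions. \emph{Stochastic Systems}, 3:147--186, 2013. arXiv:1207.2475.

\bibitem{Hof} R.~van der Hofstad. \emph{Random Graphs and Complex Networks, Volume 1}. Cambridge University Press, 2017.

\bibitem{Jan1} S.~Janson. The probability that a random multigraph is simple. \emph{Combin. Probab. Comput.}, 18:205--225, 2009. arXiv:math/0609802.

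\bibitem{Jan2} S.~Janson. The probability that a random multigraph is simple, II. \emph{J. Appl. Probab.}, 51A:123--137, 2014. arXiv:1307.6344.

\bibitem{Jan3} S.~Janson. Random graphs with given vertex degrees and switchings. arXiv:1901.09744, 2019.

\bibitem{LW} A.~Liebenau and N.~Wormald. Asymptotic enumeration of digraphs and bipartite graphs by degree sequence. arXiv:2006.15797, 2020.

\bibitem{MZ} J.~Marcinkiewicz and A.~Zygmund. Sur les fonctions ind\'ependantes. \emph{Fund. Math.}, 29:60--90, 1937.

\bibitem{McK} B.~D. McKay. Asymptotics for symmetric 0-1 matrices with prescribed row sums. \emph{Ars Combin.}, 19A:15--25, 1985.

\bibitem{Pet} J.~Petersen. Die Theorie der regul\"aren graphs. \emph{Acta Math.}, 15:193--220, 1891.

\bibitem{Sjo} J.~Sj\"ostrand. Making multigraphs simple by a sequence of double edge swaps. arXiv:1904.06999, 2019.

\bibitem{Tik} A.~N. Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.}, 25:790--809, 1980.

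\end{thebibliography}

\end{document}
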